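\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\hspace{1ex}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}{-3ex}{-0.1ex}{\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem \ref{hol}}
\newtheorem*{thmB}{Theorem \ref{crit}}
\newtheorem*{thmC}{Theorem \ref{frob}}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newcommand{\X}{\mathscr{X}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\DQ}[1]{\widehat{\mathscr{D}}^{(#1)}_{\X,\Q}}
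\newcommand{\Ddag}{\mathscr{D}^{\dagger}_{\X,\Q}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Supports of microlocalizations of arithmetic $\mathscr{D}$-modules.\\
{\normalsize --- A formula and an application to Abe's conjecture in arbitrary dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the support of Abe's microlocalization of an arbitrary coherent arithmetic $\mathscr{D}$-module on a smooth formal scheme. To do so we let Berthelot's level take real values. Abe conjectured that this support is the characteristic variety, and proved it for curves. We prove his conjecture for holonomic modules in every dimension, without any Frobenius structure. For pure modules of any dimension we show that it is equivalent to a growth law for the characteristic cycles. For a coherent module with a Frobenius structure it holds if and only if the module is holonomic.
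\end{abstract}

\tableofcontents

\section*{Introduction}
The purpose of this paper is to decide for which arithmetic $\mathscr{D}$-modules the characteristic variety is the support of the microlocalization. On a complex manifold the two sets agree for every coherent module. In Berthelot's theory the question is harder, because the characteristic variety depends on a level.

Let $R$ be a complete discrete valuation ring of mixed characteristic $(0,p)$. Let $\X$ be a quasi-compact smooth formal $R$-scheme whose special fiber $X$ has pure dimension $d\geq1$. In \cite{Ab}, Abe constructed rings of microdifferential operators $\E^{(j,\dagger)}_{\X,\Q}$ and $\E^\dagger_{\X,\Q}=\varinjlim_j\E^{(j,\dagger)}_{\X,\Q}$ on $T^*X$. Given a coherent $\DQ{m}$-module $\M$ and an integer $j\geq m$, we write $\Char^{(j)}(\M)$ for the characteristic variety of $\DQ{j}\otimes\M$, and we put
\[
\Sigma^{(j)}(\M):=\Supp(\E^{(j,\dagger)}_{\X,\Q}\otimes\M),\qquad
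\Sigma^\dagger(\M):=\Supp(\E^\dagger_{\X,\Q}\otimes\M).
\]
The tensor products are over $\DQ{m}$, and pull-backs to $T^*X$ are omitted. One has $\Char^{(j)}\subset\Sigma^{(j)}$, and $\Sigma^{(j)}=\Sigma^\dagger$ for large $j$ (see \cite[2.15, 7.3]{Ab}).

\begin{conj}[{\cite[7.1]{Ab}}]
One has $\Char^{(j)}(\M)=\Sigma^{(j)}(\M)$ for all large $j$.
\end{conj}

Abe proved this for $d=1$ \cite[7.2]{Ab}. Abe and Marmora added a stability theorem for characteristic cycles on curves, and used both results to prove the product formula for $p$-adic epsilon factors \cite{AM}. A related microlocalization for coadmissible modules, again applied to curves, is due to Hallopeau \cite{Ha}. In arbitrary dimension, Berthelot \cite[5.2.7]{BeI} attached a characteristic variety $\Car$ to coherent $F$-$\Ddag$-modules. Caro \cite{Ca} extended holonomicity to modules without Frobenius structure. Following him, we call $\M$ \emph{holonomic} if $\dim\Char^{(j)}(\M)\leq d$ for large $j$. Our first result is the following.

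\begin{thmA}
The conjecture is true for holonomic modules, in every dimension.
\end{thmA}

If $X$ is connected and $\dim\Char^{(j)}(\M)=2d$ for all $j$, the conjecture is trivial. So the theorem contains Abe's. For each $\delta$ with $d<\delta<2d$, the conjecture fails for some module of dimension $\delta$ (Example \ref{example}). The next result explains what is needed in that range. Purity is meant in the usual homological sense (see \ref{puredef}), and $\Cyc^{(j)}$ is the characteristic cycle of level $j$ (see \ref{cycles}).

\begin{thmB}
If $\M$ is pure of dimension $\delta$, then $\Char^{(m)}(\M)=\Sigma^{(m)}(\M)$ if and only if
\[
\Cyc^{(j)}(\M)=p^{(j-m)(\delta-d)}\Cyc^{(m)}(\M)\qquad\text{for all }j\geq m.
\]
\end{thmB}

Abe observed that his conjecture would give $\Car=\Sigma^\dagger$ for coherent $F$-$\Ddag$-modules. We settle this question completely.

\begin{thmC}
A coherent $F$-$\Ddag$-module satisfies $\Car=\Sigma^\dagger$ if and only if it is holonomic. If it is not holonomic, then $\dim\Sigma^\dagger=\dim\Car+1$.
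\end{thmC}

All three results rest on a formula valid for every coherent module. In local coordinates we interpolate Berthelot's rings by Banach algebras of real level $t$. Their reductions are Azumaya algebras over a Frobenius twist of $T^*X$. Hence $\M$ has a support $Z_t\subset T^*X$ for each real $t\geq m$, which need not be conical. Theorem \ref{formula} states that
\[
\Sigma^{(m)}(\M)=\overline{\bigcup_{t\geq m}\mathbb{G}_{\mathrm m}\cdot Z_t}.
\]
In contrast, $\Char^{(j)}(\M)$ is only the cone at infinity of $Z_j$. The conjecture therefore asks that $Z_t$ be conical for large $t$. When it is not, a certain degree drops. For holonomic modules this degree is an integer, so it cannot drop forever.

Several tools are adapted from other settings. For $t=0$ the set $Z_t$ is a $p$-support in the sense of Kontsevich and Bitoun \cite{Bi}. Families of norms and the proof of Lemma \ref{flat} follow Schneider and Teitelbaum \cite{ST}. Proposition \ref{var} is modeled on Gr\"obner fans \cite{MR}. Microlocalization for several norms at once appears in Schneider's appendix to \cite{Za}. Lemma \ref{pure} is the classical equidimensionality argument; compare \cite{Vi} and \cite{Ca}, where the vanishing of $\Ext$ groups used for Theorem \ref{hol} is also proved for perfect residue fields.

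In \S1 we introduce the rings of real level. In \S2 we describe how $Z_t$ and its multiplicities depend on $t$. The support formula is proved in \S3, and it is applied to the conjecture in \S4.

\paragraph{Conventions.}
We write $K$, $k$, $\varpi$ for the fraction field, the residue field and a uniformizer of $R$. The valuation is normalized by $v(p)=1$, and $v(\varpi)=1/e$. The field $k$ is assumed perfect only where Frobenius structures occur. As in \cite[3.3]{Ab}, the cotangent bundles of all levels are identified with $T^*X$ as topological spaces. The smallest closed conical subset containing $Z\subset T^*X$ is denoted by $\cone(Z)$. Elements of free left modules are row vectors, and the valuation of a matrix is the least valuation of its entries. A \emph{chart} is a connected affine smooth formal scheme $\mathrm{Spf}(A)$ with local coordinates $x_1,\dots,x_d$. \emph{In \S\S1--3, $\X$ is a chart.}

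\section{Differential operators of real level}
In this section we interpolate between two consecutive levels and describe the associated graded rings.

\subsection{}\label{norms}
Put $\bar A=A/\varpi A$, and extend $v$ to the $\varpi$-adic valuation of $A_K$. Let $D=\bigoplus_\alpha A_K\partial^{[\alpha]}$ be the ring of differential operators of finite order. Berthelot's ring of level $j$ is the subring $D^{(j)}$ with $A$-basis $\partial^{\langle\alpha\rangle_j}=\lfloor\alpha/p^j\rfloor!\,\partial^{[\alpha]}$. Whenever $j$ is fixed, we put
\[
q=p^{j+1},\qquad w_j(\alpha)=\sum_i\lfloor\alpha_i/q\rfloor,\qquad
V_n=\bigoplus_{w_j(\alpha)=n}A\,\partial^{\langle\alpha\rangle_j}.
\]
Then $D^{(j)}=\bigoplus V_n$, and $D^{(j+1)}=\bigoplus p^{-n}V_n$ by Legendre's formula. Since both are rings,
\begin{equation}\label{mult}
V_aV_b\subset\bigoplus_c p^{\max(0,\,a+b-c)}V_c .
\end{equation}
For $t=j+\tau$ with $0\leq\tau\leq1$, define
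\[
v_t\Bigl(\sum a_\alpha\partial^{\langle\alpha\rangle_j}\Bigr)=\min_\alpha\bigl(v(a_\alpha)+\tau w_j(\alpha)\bigr).
\]
The two definitions at an integer agree, and $v_t(PQ)\geq v_t(P)+v_t(Q)$ by \eqref{mult}. Let $D_t$ be the completion of $D$ for $v_t$. Then $D_j=\Gamma(\X,\DQ{j})$. For $t\leq s$ we have $v_t\leq v_s$ and $D_t\subset D_s$. For $0\neq P\in D_j$, the function $t\mapsto v_t(P)$ on $[j,j+1]$ is the minimum of finitely many affine functions. In particular it is continuous and concave there. It is affine if $P$ is a \emph{monomial} $a\partial^{[\alpha]}$.

\subsection{}\label{graded}
Let $u\in\gr D_t$ be the symbol of $\varpi$. It is a central unit. The functor $G\mapsto G/(u-1)G$ on graded $\gr D_t$-modules is exact, and the quotient map is injective on each homogeneous component. Put $\bar D_t=\gr D_t/(u-1)$, so that $\gr D_t\cong\bar D_t[u^{\pm1}]$. The image $\ini_t(P)\in\bar D_t$ of the symbol of $P$ is called its \emph{initial form}.

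For $t\in[j,j+1]$, the vector space $\bar D_t$ is identified with
\[
H=\bigoplus_nH_n,\qquad H_n=V_n/\varpi V_n .
\]
Explicitly, write $P=\sum\varpi^{i_n}P_n$ with $P_n\in V_n\setminus\varpi V_n$, omitting zero terms. Then $\ini_t(P)$ is the sum of the classes of those $P_n$ for which $i_n/e+\tau n$ is minimal. By \eqref{mult}, the multiplication is as follows.
\begin{itemize}
\item For $j<t<j+1$, the product of $H_a$ and $H_b$ is obtained by taking the component in $V_{a+b}$ and reducing it. This makes $H$ a graded ring, independent of $t$.
\item The ring $\bar D_j=D^{(j)}/\varpi$ is filtered by the spaces $H_{\geq n}$, with graded ring $H$.
\item The ring $\bar D_{j+1}=D^{(j+1)}/\varpi$ is filtered by the spaces $H_{\leq n}$, with graded ring $H$.
\end{itemize}

\subsection{}\label{center}
Let $S=\bar A[\xi_1,\dots,\xi_d]$ be the ring of functions on $T^*X$, and put $C_j=k\cdot S^{p^j}\subset S$. This is a regular domain of dimension $2d$, and we identify its spectrum with $T^*X$ as a topological space. Put $z_i=(\partial_i^{[p^j]})^p\in V_1$. We use the following results of Berthelot and Kaneda, in the form given in \cite[3.6--3.8]{GLQ}.

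The inclusion of $k\bar A^q$ and the assignment $\xi_i^q\mapsto z_i$ identify $C_{j+1}$ with the center of $\bar D_j$, and $\bar D_j$ is an Azumaya algebra over it. It is free over $\bar A[z]$ on the $\partial^{\langle\alpha\rangle_j}$ with all $\alpha_i<q$. One has $(z)^n\bar D_j=H_{\geq n}$ and $H_0=\mathrm{End}_{k\bar A^q}(\bar A)$.

It follows that $H=H_0[z]$ is a matrix algebra of size $q^d$ over $C_{j+1}$. Thus $\bar D_t$ is an Azumaya algebra over $C_{j+1}$ for $j\leq t<j+1$. The central element $\xi_i^{pq}$ of $\bar D_{j+1}$, regarded as an element of $H$, equals $cz_i^p$ for some $c\in k^\times$ independent of $i$.

\begin{lem}\label{flat}
Let $m\geq0$ be an integer and $t\geq m$ a rational number. Then $D_t$ is noetherian, and flat over $D_m$ on both sides.
\end{lem}
\begin{proof}
The filtration of $D_t$ is complete, is indexed by a discrete group, and has a noetherian graded ring. So $D_t$ is noetherian. Write $t=j+\tau$ with $0\leq\tau<1$. By \cite[3.5.3]{Be1} we may assume $m=j$. The ring $B=\{P\in D_j\mid v_t(P)\geq0\}$ is complete for $v_j$. Its graded ring for $v_j$ is $\bigoplus_{i/e+\tau n\geq0}u^iH_n$. This is finite over the central $k\bar A^q$-algebra spanned by the $u^iz^\beta$ with $i/e+\tau|\beta|\geq0$, which is finitely generated by Gordan's lemma. Hence $B$ is noetherian, and its $\varpi$-adic completion $\widehat B$ is flat over it \cite[3.2.3]{Be1}. Finally, $B[1/p]=D_j$ and $\widehat B[1/p]=D_t$.
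\end{proof}

\section{Supports and cycles of real level}
We attach to a coherent module a family of closed subsets and of cycles, and we determine how they move.

\subsection{}\label{supports}
Let $\M$ be a coherent $\DQ{m}$-module. Choose a presentation $M=\Gamma(\X,\M)=D_m^b/N$. For real $t\geq m$, let $I_t\subset\bar D_t^b$ be the span of the $\ini_t(f)$ for $f\in N$. It is a submodule. Put
\[
\bar M_t=\bar D_t^b/I_t,\qquad Z_t=\Supp(\bar M_t)\subset T^*X,
\]
where the support is taken over the center. Since $N$ is dense in $D_tN$, we have $\bar M_t=\gr M_t/(u-1)$, where $M_t=D_t\otimes_{D_m}M$ carries the quotient filtration.

For rational $t$ this is a good filtration. The usual comparison of good filtrations shows that the support of $\bar M_t$, and its lengths at the generic points of that support, depend only on $M_t$. In the same way, every finite left or right $D_t$-module $G$ has a support $Z(G)$, which is empty only if $G=0$.

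\begin{prop}\label{var}
Let $j\geq m$ and $t\in[j,j+1]$, and regard $I_t$ as a subspace of $H^b$. Let $I_t^{\mathrm{low}}$ (resp.\ $I_t^{\mathrm{top}}$) be the span of the lowest (resp.\ highest) homogeneous components of its nonzero elements.

{\rm(i)} If $t<j+1$, then $I_s=I_t^{\mathrm{low}}$ for all $s>t$ close enough to $t$.

{\rm(ii)} If $t>j$, then $I_s=I_t^{\mathrm{top}}$ for all $s<t$ close enough to $t$.
\end{prop}
\begin{proof}
Let $I^\circ$ be $I_t^{\mathrm{low}}$ in case (i) and $I_t^{\mathrm{top}}$ in case (ii). By \ref{graded} it is a graded $H$-submodule of $H^b$, hence finitely generated. The components of $\ini_t(f)$ lie in degrees $n$ with $\tau n\equiv v_t(f)$ modulo $e^{-1}\Z$. So every element of $I_t$ is a sum of initial forms involving disjoint sets of degrees. Every nonzero homogeneous element of $I^\circ$ is therefore the lowest (resp.\ highest) component of some $\ini_t(f)$ with $f\in N$. This component equals $\ini_s(f)$ for $s$ close to $t$ on the relevant side.

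We can thus find $f_1,\dots,f_r\in N$ and an open interval $J\subset\left]j,j+1\right[$, adjacent to $t$ on that side, such that the elements $\bar f_i=\ini_s(f_i)$ are homogeneous, do not depend on $s\in J$, and generate $I^\circ$. If $t$ is irrational, all initial forms at $t$ are homogeneous and $I_t^{\mathrm{low}}=I_t^{\mathrm{top}}$. In that case we take $J$ to be a neighborhood of $t$ and treat both sides together.

Choose a homogeneous $k$-basis of $I^\circ$ of the form $\bar g_\mu=\bar P_\mu\bar f_{i(\mu)}$. Complete it by elements $\bar h_\kappa$ to a homogeneous basis of $H^b$. Lift $\bar P_\mu$ and $\bar h_\kappa$ to elements $P_\mu$ and $h_\kappa$ of the corresponding $V_n$ and $V_n^b$, and put $g_\mu=P_\mu f_{i(\mu)}\in N$. For every $s\in J$, the initial forms of $g_\mu$ and $h_\kappa$ are $\bar g_\mu$ and $\bar h_\kappa$. These are linearly independent, so the family $(g_\mu,h_\kappa)$ is orthogonal for $v_s$. It suffices to show that the $K$-span $N'$ of the $g_\mu$ is dense in $N$ for $v_s$, since this gives $I_s=I^\circ$.

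\emph{Suppose $s<t$.} Density for one level implies density for all larger levels, so we may decrease $s$ within $J$ and assume it rational. Then $v_s$ is discrete, and successive approximation shows that $(g_\mu,h_\kappa)$ is an orthogonal basis of $D_s^b$. Expand $f\in N$ as $\sum c_\mu g_\mu+h$, with $h=\sum c'_\kappa h_\kappa$. The series converge for $v_t$ as well, so $h$ lies in the closure of $N$ in $D_t^b$. If $h\neq0$, then $\ini_t(h)\in I_t$, and its highest component lies in $I^\circ$. But all its components lie in the span of the $\bar h_\kappa$. Hence $h=0$. This proves (ii), and also (i) when $t$ is irrational.

\emph{Suppose $s>t$ and $t$ is rational.} Fix a real number $\gamma$. We claim that every nonzero $f\in N$ can be written as
\begin{equation}\label{split}
f=g+f'+f'',\qquad g\in N',\quad f',f''\in N,\quad v_s(f')\geq\gamma,\quad v_t(f'')>v_t(f).
\end{equation}
The lowest component of $\ini_t(g_\mu)$ is $\bar g_\mu$. So we can cancel the lowest components of $\ini_t(f)$ one after another, using multiples of the $g_\mu$ whose $v_t$-valuation is $v_t(f)$. Given $n$, we obtain $g\in N'$ such that either $v_t(f-g)>v_t(f)$, in which case we are done, or $v_t(f-g)=v_t(f)$ and $\ini_t(f-g)\in(z)^n\bar D_t^b$.

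By the Artin--Rees lemma over $C_{j+1}$, there is $n_0$ independent of $n$ such that $I_t\cap(z)^n\bar D_t^b\subset(z)^{n-n_0}I_t$. Hence $f-g$ has the same symbol at $t$ as an element
\[
f'=\sum_{|\beta|=n-n_0}z^\beta f_\beta,\qquad f_\beta\in N,\quad v_t(z^\beta)+v_t(f_\beta)\geq v_t(f).
\]
Then $v_s(f')\geq v_t(f)+(s-t)(n-n_0)$, which exceeds $\gamma$ for large $n$. This proves \eqref{split}.

Now apply \eqref{split} to $f''$, and repeat. Since $v_t$ is discrete, after finitely many steps the remainder has $v_s\geq v_t\geq\gamma$. Thus $N'$ is dense in $N$ for $v_s$.
\end{proof}

\subsection{}\label{cycles}
Let $k'$ be the perfect closure of $k$, and $S'=S\otimes_kk'$. A \emph{$\delta$-cycle} is a finite rational combination of irreducible closed subsets $W\subset T^*X$ of dimension $\delta$, regarded as integral subschemes of $\mathrm{Spec}(S')$. It is \emph{conical} if its components are. The $p^j$-th power map is a ring isomorphism $S'\to C_j\otimes_kk'$. For a finite $C_j$-module $G$ of dimension at most $\delta$, put
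\[
[G]=p^{-j\delta}\sum_{\dim W=\delta}\mathrm{length}\,(G\otimes_kk')_W\cdot[W].
\]
This does not change if $G$ is regarded as a $C_{j+1}$-module, since $[k'(W):k'(W)^p]=p^\delta$.

Let $G$ be a finite $S'$-module of dimension at most $\delta$, with support $Z$ and $\delta$-cycle $\zz$. The support and the cycle of its graded module for the $(\xi)$-adic filtration depend only on $Z$ and $\zz$ respectively. We denote them by $Z^0$ and $\spe_0\zz$. The same holds for a good filtration with respect to the degree in $\xi$, where the $\xi_i$ may be given any common positive weight. In this case we write $Z^\infty$ and $\spe_\infty\zz$. These are the normal cone along the zero section and the cone at infinity. The assertions are those of specialization of cycles, applied to the Rees module \cite[\S\S5.2, 11.1, A.2]{Fu}.

Both operations are additive, preserve effectivity, commute with localization on $X$, and fix conical sets and cycles. We have $Z^\infty\subset\cone(Z)$ and $\dim Z^0\leq\dim Z=\dim Z^\infty$. The images of $Z$ and $Z^\infty$ in $X$ have the same closure, and it contains the image of $Z^0$.

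For an integer $j\geq m$, the module $\bar M_j$ is the reduction of a lattice in $M_j$. Choose a good filtration on it for the order of operators. By definition, $\gr\bar M_j$ has support $\Char^{(j)}(\M)$. It is a finite $C_j$-module, where $\xi_i^{p^j}$ acts as the principal symbol of $\partial_i^{[p^j]}$. Modulo nilpotents this action comes from the canonical morphism to the $j$-th Frobenius twist of $T^*X$ (cf.\ \cite[3.3]{Ab}). If the support has dimension at most $\delta$, we define
\[
\Cyc^{(j)}(\M)=p^{j(\delta-d)}\,[\gr\bar M_j].
\]
In other words, we take the multiplicities on the Frobenius twist and divide by $p^{jd}$. This is independent of the coordinates, and gives the zero section for $\mathcal{O}_{\X,\Q}$ at every level.

\begin{cor}\label{flow}
Suppose $\dim\Char^{(m)}(\M)\leq\delta$. Then $\dim Z_t\leq\delta$ for all $t\geq m$. Put $\zz_t=[\bar M_t]$.

{\rm(i)} For $s>t$ close to $t$, we have $Z_s=Z_t^0$ and $\zz_s=\spe_0\zz_t$. For $m\leq s<t$ close to $t$, we have $Z_s=Z_t^\infty$ and $\zz_s=\spe_\infty\zz_t$.

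{\rm(ii)} For integers $j\geq m$, we have $\Char^{(j)}(\M)=Z_j^\infty$ and $\Cyc^{(j)}(\M)=p^{j(\delta-d)}\spe_\infty\zz_j$.

{\rm(iii)} For $j<t<j+1$, the coefficients of $\zz_t$ lie in $p^{(j+1)(d-\delta)}\Z$.

{\rm(iv)} A compact interval contains only finitely many points at which $Z_t$ or $\zz_t$ is not locally constant. The closure of the image of $Z_t$ in $X$ is nonincreasing in $t$.
\end{cor}
\begin{proof}
By Proposition \ref{var}, $\bar M_s$ is the graded module of $\bar M_t$ for the $(z)$-adic filtration if $s>t$. If $s<t$, it is the graded module for the good filtration induced by the $H^b_{\leq n}$. When $s<t=j+1$ we regard both modules over $C_{j+2}$. The scalar $c$ of \ref{center} then has no effect, because $\bar M_s$ is graded. This gives (i). A good filtration for the order is good over the center, which gives (ii). The dimension bound and (iv) follow from (i) and (ii) by compactness. Finally, a module over $H$ is a sum of $q^d$ isomorphic $C_{j+1}$-modules, which gives (iii).
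\end{proof}

We call a family $(\zz_t)_{t\geq a}$ of effective $\delta$-cycles a \emph{flow} if it obeys the two rules for cycles in (i). A flow of conical cycles is constant.

\begin{lem}\label{mono}
Let $(\zz_t)_{t\geq a}$ be a flow.

{\rm(i)} If $\spe_\infty\zz_t=\spe_\infty\zz_a$ for arbitrarily large $t$, then every $\zz_t$ is conical.

{\rm(ii)} If $\zz_t$ has integer coefficients for all $t\notin\Z$, then $\zz_t$ is conical for all large $t$.
\end{lem}
\begin{proof}
Let $Y$ be the closure of the image of the support of $\zz_a$ in $X$. All $\zz_t$ are supported over $Y$. We use noetherian induction on $Y$, the empty case being clear.

Let $x$ be a generic point of $Y$. Let $\zz_{t,x}$ be the part of $\zz_t$ formed by the components whose generic point lies over $x$. Its fiber over $x$ is an effective cycle in an affine space over a field. Let $\epsilon(t)$ be its degree. Since $x$ is a generic point of $Y$, the other components of $\zz_t$ contribute nothing over $x$ under $\spe_0$ or $\spe_\infty$.

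For a subvariety $W$ of affine space, the cone at infinity has degree $\deg W$, and the tangent cone at the origin has degree $\mathrm{mult}_0W$. Moreover $\mathrm{mult}_0W\leq\deg W$, with equality only if $W$ is a cone. Indeed, we may assume the field algebraically closed. If $W$ is not a cone, projection from the origin is generically finite on $W$, and the difference is its degree times the degree of its image.

Consequently $\epsilon$ is nonincreasing, and it drops just after $t$ unless $\zz_{t,x}$ is conical. In case (i), $\epsilon$ is constant. In case (ii), it takes nonnegative integer values outside $\Z$, so it is constant after we increase $a$. In both cases $\zz_{t,x}$ is then conical for all $t$, hence equal to a fixed cycle $\mathfrak c$. The family $\zz_t-\mathfrak c$ is a flow satisfying the same hypothesis, and its first member is supported over a proper closed subset of $Y$. The induction hypothesis applies to it.
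\end{proof}

\subsection{}\label{puredef}
For a finite $D_t$-module $G$, write $\mathsf E^iG=\Ext^i_{D_t}(G,D_t)$. We say that $\M$ is \emph{pure of dimension $\delta$} if $\mathsf E^i\mathsf E^iM=0$ for all $i\neq2d-\delta$. On a general $\X$ we require this on every chart. It holds, for instance, if $\mathsf E^iM=0$ for these $i$.

\begin{lem}\label{pure}
{\rm(i)} Let $t$ be rational and $G$ a finite $D_t$-module. Then $Z(\mathsf E^iG)$ has codimension at least $i$, and $\mathsf E^iG=0$ if $i<\mathrm{codim}\,Z(G)$.

{\rm(ii)} If $\M$ is pure of dimension $\delta$, then every irreducible component of every $Z_t$ has dimension $\delta$.
\end{lem}
\begin{proof}
Give $G$ a good filtration, put $\bar G=\gr G/(u-1)$, and let $C$ be the center of $\bar D_t$. A filtered free resolution gives a convergent spectral sequence from $\Ext^i(\gr G,\gr D_t)$ to $\gr\mathsf E^iG$, for good filtrations on the $\mathsf E^iG$ \cite[Ch.~III]{HO}. Its differentials are $\gr D_t$-linear and raise $i$ by one. After setting $u=1$, its first page is
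\[
\Ext^i_{\bar D_t}(\bar G,\bar D_t)\cong\Ext^i_C(\bar G,C),
\]
because an Azumaya algebra is self-dual over its center. As $C$ is regular, (i) follows. We also get $Z(\mathsf E^iG)\subset Z(G)$.

Let $W$ be a component of $Z(G)$ of codimension $c$. At its generic point the first page is nonzero exactly for $i=c$, so all differentials vanish there. Hence $W$ is a component of $Z(\mathsf E^cG)$. The same argument applied to $\mathsf E^cG$ gives $\mathsf E^c\mathsf E^cG\neq0$. For $G=M_t$, Lemma \ref{flat} and purity force $c=2d-\delta$. This proves (ii) for rational $t$. Near an irrational $t$ the module $I_s$ is constant by Proposition \ref{var}, so (ii) holds in general.
\end{proof}

\section{The support of the microlocalization}
In this section we prove the support formula. The main step is to combine relations that hold near single real levels into one relation that holds on a whole interval.

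\subsection{}\label{T}
Let $\Theta=\sum_{|\alpha|=\nu}a_\alpha\xi^\alpha\in A[\xi]$ be homogeneous of degree $\nu>0$ and nonzero modulo $\varpi$. Let $U\subset T^*X$ be the open set where it does not vanish. Fix an integer $l>m$, and put
\[
T=\sum_{|\alpha|=\nu}a_\alpha^{p^l}\,(\partial^{[p^l]})^\alpha\in D .
\]
For $j<l$, the operator $T$ is a rational multiple of $\sum a_\alpha^{p^l}z^{p^{l-j-1}\alpha}$. So $v_j(T)$ is an integer, and $v_t(T)$ is affine on $[j,j+1]$ with slope $\nu p^{l-j-1}$. For $t<l$, the form $\ini_t(T)$ is a nonzero scalar multiple of $\Theta^{p^l}$. It is central and is not a zero divisor. We claim that for $P\in D$ and $0\leq t\leq l-1$,
\begin{equation}\label{central}
v_t(TP)=v_t(T)+v_t(P),\qquad v_t(TP-PT)\geq v_t(T)+v_t(P)+1/e .
\end{equation}
The equality is clear, and so is the inequality at integers $t$. If $P$ is a monomial, the left side of the inequality is concave on $[j,j+1]$ and the right side is affine. So it holds for monomials, and hence for all $P$.

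\subsection{}\label{B}
Let $L=\bigcup_nT^{-n}D$ be the inductive limit of copies of $D$ under left multiplication by $T$. It is a right $D$-module. For $0\leq t\leq l-1$, put $v_t(T^{-n}P)=v_t(P)-nv_t(T)$. On $[j,j+1]$, the slope of $v_t(T^{-n}a\partial^{[\alpha]})$ is
\begin{equation}\label{slope}
w_j(\alpha)-n\nu p^{l-j-1}=p^{-j-1}\bigl(p^{j+1}w_j(\alpha)-n\nu p^l\bigr).
\end{equation}
Let $\lambda(t)$ be a continuous function with slope $p^{-j-1}$ on each $[j,j+1]$. The integer $p^{j+1}w_j(\alpha)$ is nonincreasing in $j$. Taking the minimum over monomials, we find that for $0\neq P\in D_m$,
\begin{equation}\label{concave}
v_t(P)-nv_t(T)\ \text{ is a concave function of $\lambda(t)$ for $m\leq t\leq l-1$.}
\end{equation}

For a compact interval $J\subset[m,l-1]$, possibly a point, let $B_J$ be the completion of $L$ for $v_J=\min_{t\in J}v_t$. Left multiplication by $T$ is bijective on $B_J$. By \eqref{central}, the map $\beta\mapsto T^{-1}\beta T$ differs from the identity by an operator that raises every $v_t$ by at least $1/e$. So right multiplication by $T$ is also bijective, and it shifts $v_t$ by $v_t(T)$.

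The rule $\beta\cdot(T^{-n}P)=(\beta T^{-n})P$ now extends to a product on $B_J$ with $v_t(\beta\gamma)\geq v_t(\beta)+v_t(\gamma)$. It is associative, because $\gamma\mapsto\beta\gamma$ is the unique continuous right $D$-linear endomorphism sending $1$ to $\beta$. Thus $B_J$ is a Banach algebra receiving $D_m$, and there are homomorphisms $B_J\to B_{J'}$ for $J'\subset J$.

Let $\Phi$ be a matrix over $\widehat D^{(m)}$ whose rows generate $N$. If $B$ is any ring receiving $D_m$, then $B\otimes M=0$ if and only if $Q\Phi=1$ for some matrix $Q$ over $B$.

\begin{prop}\label{glue}
For a compact interval $J\subset[m,l-1]$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $Z_t\cap U=\emptyset$ for all $t\in J$.
\item[\rm(b)] $B_J\otimes M=0$.
\item[\rm(c)] There are $n\geq0$ and a matrix $G$ over $D_m$ with $v_t(T^n-G\Phi)>nv_t(T)$ for all $t\in J$.
\end{enumerate}
\end{prop}
\begin{proof}
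If (c) holds, then $T^{-n}G\Phi$ is invertible over $B_J$, which gives (b). Conversely, approximating a left inverse of $\Phi$ by a matrix $T^{-n}G$ gives (c).

For a single $t$, condition (c) says that a power of the symbol of $T$ kills $\gr M_t$. This is equivalent to $Z_t\cap U=\emptyset$. Hence (c) implies (a). If (a) holds, then by continuity (c) holds on a neighborhood in $J$ of each of its points. It remains to show that if (b) holds for $J_1=[t_0,t_1]$ and $J_2=[t_1,t_2]$, then it holds for their union.

First, every $\beta\in L$ can be written as
\begin{equation}\label{cousin}
\beta=\beta_1+\beta_2,\qquad\beta_i\in L,\qquad v_{J_i}(\beta_i)\geq v_{t_1}(\beta)-dl .
\end{equation}
To see this, write $\beta=T^{-n}\sum b_\alpha\partial^{[\alpha]}$, and let $\beta_1$ collect the terms with $|\alpha|\leq n\nu p^l$. By \eqref{slope}, these terms have slopes at most $0$, and the others have slopes at least $-d$.

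Now let $Q_i\Phi=1$ over $B_{J_i}$, and fix $r>dl$. For a matrix $Y$ over $L$, put $Q_2'=Q_2+Y(1-\Phi Q_2)$. Then $Q_2'\Phi=1$ over $B_{J_2}$. Over $B_{\{t_1\}}$ we have
\[
Q_2'-Q_1=(Y-Q_1)(1-\Phi Q_2).
\]
Taking $Y$ close to $Q_1$ and replacing $Q_2$ by $Q_2'$, we may assume $v_{t_1}(Q_2-Q_1)\geq r$. Choose $Y_i$ over $L$ with $v_{J_i}(Y_i-Q_i)\geq r$. Decompose $Y_2-Y_1=\beta_1+\beta_2$ entrywise as in \eqref{cousin}. The matrix $Q=Y_1+\beta_1=Y_2-\beta_2$ satisfies $v_{J_i}(Q\Phi-1)\geq r-dl>0$ for both $i$. So $Q\Phi$ is invertible over $B_{J_1\cup J_2}$.
\end{proof}

\subsection{}\label{abe}
We recall what is needed about Abe's rings. Italic letters $E$ denote sections over $U$ of the corresponding sheaves $\E$ on $T^*X$.
\begin{enumerate}
\item[(E1)] The ring $E^{(j)}$ is a $\varpi$-torsion free $D^{(j)}$-algebra, exhaustively filtered by the submodules $E^{(j)}_n$ of operators of order at most $n$. The map $\bar D_j\to E^{(j)}/\varpi$ is injective. The quotient $E_n^{(j)}/(E_{n-1}^{(j)}+\varpi E_n^{(j)})$ is the part of degree $n$ of $(\gr\bar D_j)[1/\Theta^{p^j}]$, where $\gr$ refers to the order. For $j\leq l$, the operator $p^{-v_j(T)}T$ has an inverse in $E^{(j)}$, of order $-\nu p^l$. See \cite[2.2, 2.5, 2.10, 2.11]{Ab}.
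\item[(E2)] For $m\leq m'$ there is an inclusion of $D$-algebras $E^{(m')}_\Q\subset E^{(m)}_\Q$, under which $E_0^{(m')}\subset E^{(m)}$. The ring $\widehat E^{(m,m')}$ is the $\varpi$-adic completion of $E^{(m,m')}=E^{(m)}\cap E^{(m')}$. One has $E_\Q^{(m,\dagger)}=\varprojlim_{m'}\widehat E_\Q^{(m,m')}$. See \cite[4.3, 4.4, 4.11]{Ab}.
\item[(E3)] Every finitely presented $E_\Q^{(m,\dagger)}$-module $G$ satisfies $G\cong\varprojlim_{m'}\widehat E_\Q^{(m,m')}\otimes G$. See \cite[5.8 (ii)]{Ab}.
\end{enumerate}
These sheaves come from the conical topology \cite[1.4]{Ab}. Their stalks outside the zero section are therefore inductive limits of sections over sets of the form $U$.

\begin{lem}\label{approx}
Let $m<m'<l$ and $r\geq0$. For each $Q\in E^{(m')}$ there is $Q'\in L\cap E^{(m')}$ with $Q-Q'\in p^rE^{(m)}$.
\end{lem}
\begin{proof}
Write $E_n=E_n^{(m')}$. By (E1), $E_n=(L\cap E_n)+E_{n-1}+\varpi E_n$. Iterating, we get
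\[
E_n=(L\cap E_n)+E_{-a}+\varpi^aE_n\qquad\text{for all large }a.
\]
Put $T_0=p^{-v_{m'}(T)}T$ and $\kappa=v_{m'}(T)-v_m(T)>0$. Then $p^\kappa T_0$ is a unit of $E^{(m)}$. By (E1) and (E2),
\[
E_{i\nu p^l}=T_0^{\,i}E_0\subset p^{-i\kappa}E^{(m)}\qquad\text{for all }i\in\Z.
\]
So for fixed $n$ and large $a$, both $E_{-a}$ and $\varpi^aE_n$ lie in $p^rE^{(m)}$.
\end{proof}

\begin{thm}\label{formula}
For every coherent $\DQ{m}$-module $\M$ on a chart and every integer $j\geq m$,
\[
\Sigma^{(j)}(\M)=\cone\Bigl(\bigcup_{t\geq j}Z_t\Bigr).
\]
\end{thm}
\begin{proof}
Replacing $M$ by $M_j$, we may assume $j=m$. We first show, for $U$ as in \ref{T}, that
\begin{equation}\label{key}
E_\Q^{(m,\dagger)}\otimes M=0\iff Z_t\cap U=\emptyset\ \text{ for all }t\geq m .
\end{equation}

Assume the right side. Fix $m'>m$ and take $l=m'+1$. Apply Proposition \ref{glue} to $[m,m']$, and put $P=T^n-G\Phi$. Write $P=P'+p^rP''$, with $P'$ over $D$ and $P''$ over $\widehat D^{(m)}$. For large $r$ we have $v_i(P')>nv_i(T)$ for $i=m,m'$. By (E1), the entries of $T^{-n}P'$ then lie in $\varpi E^{(m)}\cap\varpi E^{(m')}=\varpi E^{(m,m')}$. Also $p^rT^{-n}\in\varpi E^{(m,m')}$ for large $r$. Hence $T^{-n}G\Phi=1-T^{-n}P$ is invertible over $\widehat E^{(m,m')}$. So $\widehat E_\Q^{(m,m')}\otimes M=0$ for every $m'>m$, and (E3) gives the left side.

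Assume the left side, and fix $t\geq m$. Choose an integer $m'>t$ and take $l=m'+1$. There are $c\geq0$ and a matrix $Q$ over $p^{-c}\widehat E^{(m,m')}$ with $Q\Phi=1$. Let $r\geq0$ be an integer. Approximate $p^cQ$ modulo $p^r$ by a matrix over $E^{(m,m')}$, and apply Lemma \ref{approx}. We obtain $Q'=T^{-n}G$ over $L$ such that $Q-Q'$ maps into $p^{r-c}\widehat E^{(m)}$ and into $p^{-c}\widehat E^{(m')}$. The same then holds for
\[
(Q-Q')\Phi=T^{-n}P,\qquad\text{where }P=T^n-G\Phi.
\]
By the injectivity in (E1), this means
\[
v_m(P)-nv_m(T)\geq r-c,\qquad v_{m'}(P)-nv_{m'}(T)\geq-c .
\]
By \eqref{concave},
\[
v_t(P)-nv_t(T)\geq r\,\frac{\lambda(m')-\lambda(t)}{\lambda(m')-\lambda(m)}-c .
\]
This is positive for large $r$, so $Z_t\cap U=\emptyset$ by Proposition \ref{glue}. We have proved \eqref{key}.

The stalk of $\E^{(m,\dagger)}_{\X,\Q}\otimes\M$ at a point $y$ outside the zero section vanishes if and only if $\Phi$ has a left inverse over some $U$ containing $y$. So \eqref{key} gives the theorem outside the zero section.

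Let $y$ be a point of the zero section, over $x\in X$. If $y$ belongs to $\Char^{(m)}(\M)=Z_m^\infty$, it lies in both sides. Otherwise this closed cone is empty over a neighborhood of $x$. Then $\M$ vanishes on that neighborhood, and all $Z_t$ are empty over it by Corollary \ref{flow} (iv). So $y$ lies in neither side.
\end{proof}

\begin{cor}\label{conical}
For any coherent $\M$ on a chart and any integer $j\geq m$, we have $\Char^{(j)}(\M)=\Sigma^{(j)}(\M)$ if and only if $Z_t$ is conical for all $t\geq j$. In that case
\[
\Char^{(j')}(\M)=\Sigma^{(j')}(\M)=\Sigma^\dagger(\M)\qquad\text{for all }j'\geq j .
\]
\end{cor}
\begin{proof}
If the $Z_t$ are conical for $t\geq j$, they are all equal by Corollary \ref{flow} (i). The equalities follow from Theorem \ref{formula} and Corollary \ref{flow} (ii).

Conversely, let $\Lambda=\Char^{(j)}(\M)=\Sigma^{(j)}(\M)$. It contains $Z_t$ for all $t\geq j$. We claim that $Z_t^\infty=\Lambda$ implies $Z_t=\Lambda$. A component $W$ of $\Lambda$ lies in $W_1^\infty$ for some component $W_1$ of $Z_t$. In turn $W_1$ lies in a component $W_2$ of $\Lambda$, which is conical. Thus $W\subset W_1^\infty\subset W_2$, so $W=W_2$. Comparing dimensions gives $W_1=W$, and the claim follows.

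In particular $Z_j=\Lambda$. By Corollary \ref{flow} (i), the equality $Z_t=\Lambda$ persists to the right of any point where it holds. By the same corollary and the claim, it passes to limits from the left. Hence it holds for all $t\geq j$.
\end{proof}

\section{Application: Stability theorem in arbitrary dimension}
We return to a quasi-compact smooth formal scheme $\X$ of pure dimension $d$. It is covered by finitely many charts, so in the proofs we may assume that it is a chart.

\begin{thm}\label{hol}
Let $\M$ be a holonomic coherent $\DQ{m}$-module. There is an integer $m_0\geq m$ such that, for all $j\geq m_0$,
\[
\Char^{(j)}(\M)=\Supp(\E^{(j,\dagger)}_{\X,\Q}\otimes\M)=\Supp(\E^\dagger_{\X,\Q}\otimes\M).
\]
\end{thm}
\begin{proof}
We first show that if a finite $D_m$-module $G$ has $\dim Z(G)\leq\delta<d$, then $D_j\otimes G=0$ for large $j$. By Corollary \ref{flow} (iii) and Lemma \ref{mono} (ii), its flow of $\delta$-cycles is eventually constant. The constant value is divisible by every power of $p$, so it is zero. Thus the dimension is less than $\delta$ at large levels, and we conclude by induction on $\delta$. The same holds for right modules, by the transposition $a\partial^{[\alpha]}\mapsto(-1)^{|\alpha|}\partial^{[\alpha]}a$, which preserves every $D^{(j)}$.

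After raising $m$, we may assume $\dim Z_m\leq d$. By Lemma \ref{pure} (i), $\mathsf E^iM$ vanishes for $i<d$ and for $i>2d$, and its support has dimension less than $d$ for $i>d$. By the previous paragraph and flatness, we may raise $m$ again so that $\mathsf E^iM=0$ for all $i\neq d$. Then $\M$ is pure of dimension $d$, and $Z_t$ is the support of the $d$-cycle $\zz_t$ by Lemma \ref{pure} (ii).

This cycle has integer coefficients for $t\notin\Z$, by Corollary \ref{flow} (iii). By Lemma \ref{mono} (ii), $Z_t$ is conical for large $t$. Corollary \ref{conical} finishes the proof.
\end{proof}

Since $\Char^{(j)}\subset\Sigma^\dagger$ for large $j$, we obtain a microlocal description of holonomicity.

\begin{cor}
A coherent $\DQ{m}$-module $\M$ is holonomic if and only if $\dim\Sigma^\dagger(\M)\leq d$.
\end{cor}

\begin{thm}\label{crit}
Let $\M$ be a coherent $\DQ{m}$-module which is pure of dimension $\delta$. The following are equivalent.
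\begin{enumerate}
\item[\rm(a)] $\Char^{(m)}(\M)=\Sigma^{(m)}(\M)$.
\item[\rm(b)] $\dim\Sigma^{(m)}(\M)\leq\delta$.
\item[\rm(c)] $\Cyc^{(j)}(\M)=p^{(j-m)(\delta-d)}\Cyc^{(m)}(\M)$ for all $j\geq m$.
\item[\rm(d)] The equality in {\rm(c)} holds for infinitely many $j$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{pure} (ii), $Z_t$ is the support of the $\delta$-cycle $\zz_t$. In particular (a) implies (b). If (b) holds, Theorem \ref{formula} shows that every component of $Z_t$ is a component of the cone $\Sigma^{(m)}(\M)$. So the flow is conical, hence constant, and (c) follows from Corollary \ref{flow} (ii). Clearly (c) implies (d). If (d) holds, then $\spe_\infty\zz_j=\spe_\infty\zz_m$ for infinitely many $j$. By Lemma \ref{mono} (i) all $Z_t$ are conical, and Corollary \ref{conical} gives (a).
\end{proof}

Purity is preserved when the level is raised. So for a pure module the conjecture holds exactly when $p^{-j(\delta-d)}\Cyc^{(j)}(\M)$ is eventually constant, and the conjectured equality begins at the level where this constancy begins.

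\subsection{}\label{frobset}
Now assume that $k$ is perfect, and let $\sigma$ be an automorphism of $R$ lifting the $p^h$-th power map, with $h\geq1$. Let $F^*$ be the corresponding Frobenius pull-back. By \cite[4.5.4]{Be2}, for $m$ large enough, a coherent $F$-$\Ddag$-module has the form $\Ddag\otimes\M$, where $\M$ is a coherent $\DQ{m}$-module with
\begin{equation}\label{Fstr}
\DQ{m+h}\otimes\M\cong F^*\M .
\end{equation}
Its characteristic variety $\Car$ is by definition $\Char^{(m)}(\M)$.

On a chart, choose the $\sigma$-linear lifting of Frobenius with $x_i\mapsto x_i^{p^h}$. Then $F^*G=\bigoplus_{0\leq a_i<p^h}x^a\otimes G$ is a sum of $\rho=p^{hd}$ copies of $G$. We use Frobenius descent in the following form \cite[\S\S2.2, 2.5, 4.1]{Be2}. For $j\geq m$, the action on $F^*\widehat D^{(j)}$ defines $\sigma^{-1}$-linear ring isomorphisms
\[
\Psi\colon\widehat D^{(j+h)}\xrightarrow{\ \sim\ }\mathrm{Mat}_\rho(\widehat D^{(j)}),
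\]
compatible as $j$ varies, and $F^*G$ is the module of columns $G^\rho$. Modulo $\varpi$ one has $\partial_i^{[p^{j+h}]}(1\otimes g)=1\otimes\partial_i^{[p^j]}g$. Since the $p$-th powers of these operators are central, the reduction of $\Psi$ acts on the centers by
\begin{equation}\label{Fcenter}
f^{p^{j+h+1}}\longmapsto f^{p^{j+1}}\qquad(f\in S).
\end{equation}

\begin{thm}\label{frob}
Let $\M$ satisfy \eqref{Fstr}, and put $\delta=\dim\Car$. Then $\Sigma^{(j)}(\M)=\Sigma^\dagger(\M)$ for all $j\geq m$. Moreover:

{\rm(i)} If $\delta\leq d$, then $\Car=\Char^{(j)}(\M)=\Sigma^\dagger(\M)$ for all $j\geq m$.

{\rm(ii)} If $\delta>d$, then $\dim\Sigma^\dagger(\M)=\delta+1$.
\end{thm}
\begin{proof}
Through $\Psi$ we have $M_{j+h}\cong M_j^\rho$ for all integers $j\geq m$. By \eqref{Fcenter} and the normalization in \ref{cycles},
\begin{equation}\label{period}
Z_{j+h}=Z_j,\qquad\zz_{j+h}=p^{h(d-\delta)}\zz_j .
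\end{equation}

Next let $j\leq t<j+1$. If $P$ is a monomial, then $v_{t+h}(P)$ is affine on $[j,j+1]$, while $v_t(\Psi P)$ is concave with the same end values. Hence $v_t(\Psi P)\geq v_{t+h}(P)$ for monomials, and so for all $P$. The same argument applies to $\Psi^{-1}$. Thus $\Psi$ extends to an isometry $D_{t+h}\cong\mathrm{Mat}_\rho(D_t)$, and $M_{t+h}\cong M_t^\rho$.

Let $(P,P')$ be one of the pairs
\[
\bigl(a^{p^{j+h+1}},\,a^{p^{j+1}}\bigr)\quad(a\in A\setminus\varpi A),\qquad
\bigl((\partial_i^{[p^{j+h}]})^p,\,(\partial_i^{[p^j]})^p\bigr).
\]
The concave function $v_t(\Psi P-P')-v_t(P')$ is positive at $j$ by \eqref{Fcenter}. It is nonnegative at $j+1$, because $v_{j+h+1}(P)=v_{j+1}(P')$. So it is positive for $j\leq t<j+1$. Therefore \eqref{Fcenter} also describes $\gr\Psi$ at level $t$, for homogeneous $f\in S$. Such an $f$ vanishes on $Z_t$ exactly when $f^{p^{j+1}}$ is nilpotent on $\gr M_t$. It follows that
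\[
\cone(Z_{t+h})=\cone(Z_t)
\]
for rational $t\geq m$. The same holds for irrational $t$, where both sides are locally constant.

By Theorem \ref{formula}, each $\Sigma^{(j)}(\M)$ is thus the union of the sets $\cone(Z_t)$ for $m\leq t\leq m+h$. There are finitely many of them, by Corollary \ref{flow} (iv). So $\Sigma^{(j)}(\M)$ does not depend on $j$, and its dimension is at most $\delta+1$.

If $\delta\leq d$, then $\Char^{(m+nh)}(\M)=\Sigma^\dagger(\M)$ for large $n$ by Theorem \ref{hol}. By \eqref{period} this set is $\Char^{(m)}(\M)$, and (i) follows from Corollary \ref{conical}.

If $\delta>d$, take a chart on which $\zz_m\neq0$. By \eqref{period} the flow is not constant. So some $Z_t$ has a component of dimension $\delta$ which is not conical. The cone over it has dimension $\delta+1$, which proves (ii).
\end{proof}

We end with an illustration of Corollary \ref{conical}. It shows that the dimension bound in Theorem \ref{hol} cannot be relaxed.

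\begin{ex}\label{example}
Let $\X=\widehat{\mathbb G}_{\mathrm m}^d$, $\theta_i=x_i\partial_i$, and $2\leq c\leq d$. Let $f$ be a binary quadratic form over $\Z_p$ which is irreducible modulo $p$. Let $\M$ be the quotient of $\DQ{0}$ by the left ideal generated by $f(\theta_1,\theta_2),\theta_3,\dots,\theta_c$.

Fix $j$. We have $x^\alpha\partial^{\langle\alpha\rangle_j}=\lfloor\alpha/p^j\rfloor!\binom{\theta}{\alpha}$. By Amice's theorem \cite{Am}, the closed $R$-span of these operators is $O=\prod_aR\langle y_1,\dots,y_d\rangle$. Here $a$ runs over $\{0,\dots,p^j-1\}^d$, and $\theta=a+p^jy$ in the factor indexed by $a$. Also $\widehat D^{(j)}=\widehat{\bigoplus}_{\beta\in\Z^d}x^\beta O$.

If $(a_1,\dots,a_c)\neq0$, one of our relations is a unit of $K\langle y\rangle$. In the other factors the relations generate the ideal $(f(y_1,y_2),y_3,\dots,y_c)$ of $K\langle y\rangle$. The operator $x_i^qz_i$ is a unit multiple of $p!\binom{\theta_i}{q}$, so in each factor it reduces to a nonzero constant times $y_i^p-y_i$. Hence, in the coordinates $x_i^q$ and $(x_i\xi_i)^q$,
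\[
Z_j=\mathbb G_{\mathrm m}^d\times\Gamma\times\{0\}^{c-2}\times\mathbb A^{d-c},
\]
where $\Gamma$ is the image of the curve $f=0$ under $(y_1^p-y_1,\,y_2^p-y_2)$. Geometrically, this curve consists of two lines $y_1=\zeta y_2$ with $\zeta\notin\mathbb F_p$. The ratio $(\zeta^py^p-\zeta y)/(y^p-y)$ is not constant, so $\Gamma$ is not conical.

Thus $\dim\Char^{(j)}(\M)=2d-c+1$ and $\Char^{(j)}(\M)\neq\Sigma^{(j)}(\M)$ for every $j$. As $c$ varies, every dimension strictly between $d$ and $2d$ occurs.
\end{ex}

\end{document}
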